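\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

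\title[The inviscid limit for rotating fluids at all times]{Rotating Navier--Stokes flows with an arbitrary viscosity matrix and the sharp inviscid limit at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35Q31, 76D03, 76U05}
\keywords{Rotating fluids, inviscid limit, anisotropic viscosity, null structure}

\begin{document}

\begin{abstract}
We study the 3D Navier--Stokes--Coriolis system with a constant viscosity matrix $K\ge0$. Small, smooth, localized data with no symmetry generate global solutions, and one smallness threshold serves all $K$, including degenerate ones such as a purely vertical viscosity. We then determine the size of the error in the inviscid limit, at every time and in every $L^p$ with $2\le p\le\infty$, by matching upper and lower bounds. In particular the viscous flow converges to the Euler--Coriolis flow uniformly on $[0,\infty)\times\R^3$ at the optimal rate $O(|K|)$. This improves a theorem of Ko, which treats axisymmetric data and scalar viscosity and gives the rate $|K|^{1/2}$ on finite time intervals.
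\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

An incompressible fluid observed in a rotating frame obeys the Navier--Stokes--Coriolis system
\begin{equation}\label{eq:full}
\partial_tU-\Delta_\nu U+U\cdot\nabla U+\delta^{-1}e_3\times U+\nabla P=0,\qquad \dv U=0,\qquad (t,x)\in\R_+\times\R^3 .
\end{equation}
Here $\delta^{-1}$ measures the rotation, $\nu$ is a constant symmetric nonnegative matrix, and $\Delta_\nu=\sum\nu_{ij}\partial_i\partial_j$. Scalar $\nu$ gives the usual Laplacian and $\nu=0$ gives the Euler--Coriolis system. Geophysical models take $\nu=\diag(\nu_h,\nu_h,\nu_v)$ with two unrelated small coefficients \cite{CDGG06}. The substitution $u(t,x)=\delta U(\delta t,x)$, $K=\delta\nu$ turns \eqref{eq:full} into
\begin{equation}\label{eq:NSC}
\partial_tu-\Delta_Ku+u\cdot\nabla u+e_3\times u+\nabla\Pi=0,\qquad \dv u=0,\qquad u(0)=u_0 .
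\end{equation}
We write $u^K$ for the solution and $\kappa=|K|$ for the operator norm of $K$.

The classical global results, such as \cite{CDGG00,CDGG06,KLT}, combine dissipation with the dispersion caused by the Coriolis force, and their smallness conditions degenerate as $K\to0$. Guo, Pausader and Widmayer \cite{GPW} showed that for $K=0$ dispersion alone gives global solutions for small localized axisymmetric data, and Ren and Tian \cite{RT} removed the symmetry. Ko \cite{Ko} proved that for axisymmetric data a single threshold works for all scalar viscosities $K=\kappa I$. For data of size $\eps$ and small viscosities, \cite{Ko} also gives
\begin{equation}\label{eq:Ko}
\|u^{\kappa_1I}(t)-u^{\kappa_2I}(t)\|_{L^2}^2\lesssim\eps^2|\kappa_1-\kappa_2|\,t^{1+C\eps},
\end{equation}
which justifies the inviscid limit on finite time intervals. Since the solutions exist forever, one is led to the following.

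\medskip\noindent
\textbf{Question.} \emph{Does $u^K$ converge to $u^0$ uniformly for $t\in[0,\infty)$, however $K$ tends to zero? In which norms, and at what rate?}
\medskip

The answer involves the $L^p$ decay rates of inertial waves found by Fujii, Li and Xu \cite{FLX}. With $\jp{s}=1+|s|$, they are
\[
\gamma_p(t)=\begin{cases}\jp t^{-\frac32(1-\frac2p)},&2\le p<4,\\ \jp t^{-\frac34}\log^{\frac14}(e+t),&p=4,\\ \jp t^{-(1-\frac1p)},&4<p\le\infty.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\sigma>1$. There are $N\in\mathbb N$ and $\eps^*>0$ such that the following holds for all divergence-free $u_0$ with
\begin{equation}\label{eq:data}
\eps:=\|u_0\|_Y:=\|u_0\|_{H^N}+\|\jp x^\sigma u_0\|_{L^2}\le\eps^* .
\end{equation}

\noindent(a) For every $K\ge0$, \eqref{eq:NSC} has a unique solution $u^K\in C([0,\infty);H^N)$, and
\[
\|u^K(t)\|_{W^{9,\infty}}\lesssim\eps\,(1+t+\sqrt{|K|t})^{-1}.
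\]

\noindent(b) Let $p\in\{2,\infty\}$, or let $2\le p\le\infty$ and $\sigma>4/3$. For $0\le K_1,K_2\le I$ and all $t\ge0$,
\begin{equation}\label{eq:upper}
\|u^{K_1}(t)-u^{K_2}(t)\|_{L^p}\lesssim\eps\min\{1,|K_1-K_2|\,t\}\,\gamma_p(t).
\end{equation}

\noindent(c) Let $\phi$ be a divergence-free Schwartz field such that $\hat\phi$ vanishes identically neither on the plane $\{\xi_3=0\}$ nor on the axis $\{\xi_1=\xi_2=0\}$. Let $2\le p\le\infty$. There are $a_0,c>0$ such that, for $u_0=a\phi$ with $0<a\le a_0$, for $0\le K\le I$ and for all $t\ge0$,
\[
\|u^K(t)-u^0(t)\|_{L^p}\ge c\,a\min\{1,|K|t\}\,\gamma_p(t).
\]

\noindent(d) For $0\le K\le I$ we have $\sup_{t\ge0}\|u^K(t)-e^{t\Delta_K}u^0(t)\|_{L^2}\lesssim\eps\,|K|^{1-C\eps}$.

\smallskip\noindent
The constants in (a), (b) and (d) depend only on $\sigma$ and $p$.
\end{theorem}

The condition in (c) is open and dense. For such data, (b) and (c) give the exact order of the error for every $t$ and $K$. Taking the supremum in time,
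\[
\sup_{t\ge0}\|u^K(t)-u^0(t)\|_{L^p}\simeq a\cdot\begin{cases}\kappa^{\frac32(1-\frac2p)},&2\le p<4,\\ \kappa^{\frac34}\log^{\frac14}(e+1/\kappa),&p=4,\\ \kappa^{1-\frac1p},&4<p\le\infty.\end{cases}
\]
Thus the limit is uniform in time for every $p>2$ and is not for $p=2$. By (d), the only obstruction in $L^2$ is the linear heat factor. We do not know whether the loss $C\eps$ in the exponent of (d) can be removed.

\subsection{Comparison with earlier results}

\begin{itemize}
\item In the variables of \eqref{eq:full}, solutions are global for every $\nu\ge0$ once $\|U_0\|_Y\le\eps^*/\delta$. If $\delta|\nu_j|\le1$, then
\[
\|U^{\nu_1}-U^{\nu_2}\|_{L^\infty(\R_+\times\R^3)}\lesssim\delta|\nu_1-\nu_2|\,\|U_0\|_Y,\qquad \|U^{\nu_1}(t)-U^{\nu_2}(t)\|_{L^2}\lesssim t|\nu_1-\nu_2|\,\|U_0\|_Y .
\]
Compared with \eqref{eq:Ko}, the dependence on the viscosity improves from H\"older-$\frac12$ to Lipschitz, the factor $t^{C\eps}$ disappears, and there is a bound that does not grow in time.

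\item Part (a) requires neither the symmetry nor the scalar viscosity of \cite{Ko}. The anisotropic results \cite{CDGG00,FWW} allow zero vertical viscosity but rely on horizontal dissipation. Part (a) includes dissipation in a single direction, for instance $\Delta_K=\kappa\partial_3^2$.

\item Condition \eqref{eq:data} has the form used in \cite{RT} for $K=0$, without the assumption on iterated vector fields made there. It is not the norm of \cite{Ko}, and we do not claim that it is weaker than that norm. We have not tried to make $N$ small.
\end{itemize}

\subsection{Ideas of the proof and outline}

We follow the space-time resonance approach \cite{GMS}. In helical variables the symbol of the nonlinearity contains the difference of two eigenvalues of the curl \cite{W}. Ren and Tian \cite{RT} recognized this factor as a null structure for the Euler--Coriolis system. Our starting point, Proposition \ref{prop:null}, turns it into an exact division: the symbol is a combination of the phase and its gradient, with coefficients that stay regular when one of the three frequencies vanishes. One normal form and one integration by parts then treat all interactions at once.

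This allows us to propagate a single order of the scaling and rotation fields, conjugated by the inviscid linear flow. As in \cite{Ko}, their commutators with the viscous term are absorbed by the dissipation. For general $K$ this costs a factor $\jp{\kappa t}^{1/4}$, which is compensated by the decay $\jp{\kappa t}^{-1/4}$ of the $L^2$ norm. For the inviscid limit we differentiate the solution with respect to $K$ in a direction $H$. The derivative is $t\Delta_Hu$ plus a remainder, and the source of the remainder has the same null structure.

Section 2 fixes notation and Section 3 states the precise estimates. Section 4 contains the linear and energy estimates, and Section 5 the bilinear ones. The bootstrap is closed in Section 6. Section 7 treats the dependence on $K$.

\section{Preliminaries}

We write $\|\cdot\|_p=\|\cdot\|_{L^p}$, $x_h=(x_1,x_2)$, $\xi'=\xi/|\xi|$, $k^+=\max\{k,0\}$ and $k^-=\min\{k,0\}$. Implicit constants never depend on $t$, $K$ or $\eps$, and $C$ may change from line to line.

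\subsection{Helical unknowns}
Let $\PP$ be the Leray projector. As in \cite{RT}, put $\PP_\mu=\frac12(\PP+\mu|\nabla|^{-1}\curl)$ for $\mu=\pm$. The symbols $\PP_\pm(\xi)$ are smooth functions of $\xi'$, and they are the orthogonal projections onto two complex conjugate lines in $\mathbb C^3$. On divergence-free fields $\cL:=-\PP(e_3\times\cdot)=\partial_3\curl^{-1}$. Hence on the range of $\PP_\mu$ we have $\curl=\mu|\nabla|$ and $\cL=i\mu\Lambda$, where $\Lambda(\xi)=\xi_3/|\xi|$. Equation \eqref{eq:NSC} becomes
\[
\cD u=Q(u,u),\qquad \cD:=\partial_t-\cL-\Delta_K,
\]
where for divergence-free $f,g$
\begin{equation}\label{eq:Q}
Q(f,g)=-\tfrac12\PP\dv(f\otimes g+g\otimes f)=\tfrac12\PP(f\times\curl g+g\times\curl f).
\end{equation}
The linear flow is $\cU(t)=\cU_K(t)=e^{t\Delta_K}\sum_\mu e^{it\mu\Lambda}\PP_\mu$. Note that $e^{t\Delta_K}$ is convolution with a probability measure.

For divergence-free $f,y$ with $f$ real, and integers $s\ge0$, we have the standard bounds
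\begin{equation}\label{eq:comm}
|\operatorname{Re}(Q(f,y),y)_{H^s}|\lesssim\|f\|_{W^{s+1,\infty}}\|y\|_{H^s}^2,\qquad |(Q(f,f),f)_{H^s}|\lesssim\|\nabla f\|_\infty\|f\|_{H^s}^2 .
\end{equation}
The multiplier $\cL$ is skew-adjoint and $\Delta_K\le0$. So the usual energy method (see \cite[Chapter 3]{MB}) gives a unique maximal solution $u\in C([0,T^*);H^N)$, whose $H^N$ norm is controlled by $\int_0^t\|\nabla u\|_\infty$.

We shall differentiate families of solutions. Suppose that $u^\lambda$ is bounded in $C([0,T];H^N)$, that the viscosity matrix and the axis of rotation depend smoothly on $\lambda$, and that the data are $C^1$ in $\lambda$ with values in $H^{12}$. The difference quotient $w$ of $u^\lambda$ and $u^{\lambda'}$ solves $\cD w=Q(u^\lambda+u^{\lambda'},w)+F$, where $F$ is a multiplier of order at most two applied to $u^{\lambda'}$. By \eqref{eq:comm} the quotients are bounded in $C([0,T];H^{12})$, and then Cauchy in $C([0,T];H^{10})$ as $\lambda'\to\lambda$. So the family is Lipschitz and differentiable in the latter space, and its derivative solves the differentiated equation.

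\subsection{Conjugated vector fields}
Let $Z$ be one of the four operators $Zf=(Bx)\cdot\nabla f-Bf$, where $Bx=x$ or $Bx=e_j\times x$. They generate dilations and rotations, and they preserve the divergence-free condition. Moreover
\[
ZQ(f,f)=2Q(f,Zf),\qquad [Z,\Delta_K]=-2(B^T\nabla)\cdot K\nabla,\qquad M_Z:=[Z,\cL]=(b_Z\cdot\nabla)\curl^{-1},
\]
with $b_Z=0$ for the dilation and $b_Z=-e_j\times e_3$ for the rotations. On the range of $\PP_\mu$, the operator $M_Z$ is the scalar multiplier $i\mu\,b_Z\cdot\xi'$. Define
\[
\Gamma_Z=e^{t\cL}Ze^{-t\cL}=Z-tM_Z .
\]
If $Zu_0\in H^{12}$, the previous subsection applied to the dilated or rotated solutions gives $\Gamma_Zu\in C([0,T^*);H^{10})$ and
\begin{equation}\label{eq:Gamma}
\cD\,\Gamma_Zu=2Q(u,\Gamma_Zu)+t\big(2Q(u,M_Zu)-M_ZQ(u,u)\big)-2(B^T\nabla)\cdot K\nabla u .
\end{equation}
For a divergence-free $v(t)$ with profiles $f_\mu=e^{-it\mu\Lambda}\PP_\mu v$, let $Jv$ be the collection of the functions $\mathcal F^{-1}(e^{it\mu\Lambda}|\xi|\partial_{\xi_j}\hat f_\mu)$. The identity $|\xi|^2|\nabla g|^2=|\xi\cdot\nabla g|^2+|\xi\times\nabla g|^2$ gives
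\begin{equation}\label{eq:J}
\|Jv\|_{H^s}\lesssim\|v\|_{H^s}+\sum_Z\|\Gamma_Zv\|_{H^s}.
\end{equation}

\subsection{Localizations and mixed norms}
Fix a smooth even $\psi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\varphi(s)=\psi(s)-\psi(2s)$, and let $P_k$ have symbol $\varphi(2^{-k}|\xi|)$. For a unit vector $\omega$, the space $L^a_\omega L^b$ has the $L^b$ norm on planes orthogonal to $\omega$ inside and the $L^a$ norm in $x\cdot\omega$ outside. Similarly $L^a_hL^b_3=L^a(dx_h;L^b(dx_3))$. Put
\[
\|f\|_*=\|f\|_{L^1_hL^2_3}+\sup_\omega\|f\|_{L^1_\omega L^2},\qquad \|f\|_\sharp=\|f\|_{L^2_hL^\infty_3}+\sup_\omega\|f\|_{L^2_\omega L^\infty}.
\]
These norms are translation invariant, and $\|fg\|_*\le\|f\|_2\|g\|_\sharp$. Bernstein's inequality gives
\begin{equation}\label{eq:Bern}
\|P_kf\|_E\lesssim2^{3k^+/2}\|P_kf\|_2\qquad\text{for }E=\sharp\text{ and for }E=L^p,\ p\ge2 .
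\end{equation}

\section{Precise estimates}

Given $K$, set
\[
\tau=\max\{1,\kappa\},\qquad \Theta(t)=\jp{\kappa t}^{1/4}.
\]
We propagate decay in the four norms $E\in\mathcal E:=\{L^\infty,L^4,L^2,\sharp\}$, with respective rates $d_E$ given by
\[
d_\infty=(\Theta^2+t)^{-1},\qquad d_4=\jp t^{-5/9},\qquad d_2=\Theta^{-1},\qquad d_\sharp=\Theta^{-1}\jp{t/\tau}^{-1/16}.
\]
Treating $\kappa\le1$ and $\kappa\ge1$ separately, one checks that
\begin{equation}\label{eq:rates}
t\Theta^{-2}\le\max\{(t/\tau)^{1/2},t/\tau\},\qquad \Theta^2\lesssim(\tau t)^{1/2}\ \text{ if }t\ge\tau,\qquad \int_0^td_\infty\lesssim1+\log\jp{t/\tau}.
\end{equation}
Frequencies are summed by means of
\[
\|f\|_{X(E)}=\sup_{k\in\mathbb Z}2^{10k^+-k^-/20}\|P_kf\|_E,\qquad |f|_{s,E}=\sum_{k\in\mathbb Z}2^{sk^+}\|P_kf\|_E .
\]
Thus $|f|_{9,E}\lesssim\|f\|_{X(E)}$ and $\|f\|_{W^{s,p}}\lesssim|f|_{s,L^p}$.

Fix $\sigma'\in(1,\sigma)$, with $\sigma'>4/3$ if $\sigma>4/3$. Put $N_0=8000$ and take any $N$ with $N(1-\sigma'/\sigma)\ge N_0+10$. We write
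\[
r^K(t)=u^K(t)-\cU_K(t)u_0
\]
for the nonlinear part of the solution.

\begin{theorem}\label{thm:precise}
Assume \eqref{eq:data} with $\eps^*$ small, and let $2\le p\le\infty$.

\noindent(i) For every $K\ge0$ the solution is global, and
\begin{equation}\label{eq:concl}
\|r^K(t)\|_{X(E)}\lesssim\eps^2d_E(t)\quad(E\in\mathcal E),\qquad \|r^K(t)\|_{X(L^p)}\lesssim\eps^2\gamma_p(t).
\end{equation}
(ii) For $0\le K_1,K_2\le I$ we have $\|r^{K_1}(t)-r^{K_2}(t)\|_p\lesssim\eps^2\min\{1,|K_1-K_2|t\}\gamma_p(t)$.
\end{theorem}

Part (ii) is proved in Section 7. Part (i) rests on the following statement, proved in Section 6.

\begin{theorem}\label{thm:boot}
Assume \eqref{eq:data} with $\eps^*$ small. Let $K\ge0$ and $T<T^*$. If
\begin{equation}\label{eq:boot}
\|r^K(t)\|_{X(E)}\le\eps\,d_E(t)\qquad\text{for }E\in\mathcal E,\ 0\le t\le T,
\end{equation}
then \eqref{eq:concl} holds on $[0,T]$, with constants independent of $T$.
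\end{theorem}

Indeed, by Duhamel's formula $r^K$ is continuous with values in $H^N\cap\dot H^{-1}$, hence in each $X(E)$, and $r^K(0)=0$. A continuity argument gives \eqref{eq:concl} on $[0,T^*)$. Then $\|\nabla u\|_\infty$ is bounded, so $T^*=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)--(c)]
Part (a) follows from \eqref{eq:concl} and Corollary \ref{cor:data} below. For (b), differentiating along the segment from $K_1$ to $K_2$ gives
\[
\|(\cU_{K_1}(t)-\cU_{K_2}(t))u_0\|_p\lesssim\min\{1,|K_1-K_2|t\}\,\|\cU_0(t)u_0\|_{W^{2,p}} .
\]
The last norm is $O(\eps\gamma_p(t))$ by Corollary \ref{cor:data}, and we add Theorem \ref{thm:precise}(ii). For (c), Proposition \ref{prop:lower} bounds the difference of the linear parts from below by a multiple of $a\min\{1,\kappa t\}\gamma_p(t)$. By Theorem \ref{thm:precise}(ii), the difference of the nonlinear parts is smaller by a factor $O(a)$.
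\end{proof}

\section{Linear decay and energy estimates}

\subsection{Upper bounds for the linear flow}
As in \cite{GPW,FLX}, we split frequencies according to the size of
\[
\det\nabla^2\Lambda=|\xi_h|^2\xi_3/|\xi|^9 .
\]
Almost everywhere $\varphi(|\xi|)=\sum_\alpha\chi_\alpha(\xi)$, where each piece carries a dyadic number $\ell\lesssim1$ and is of one of two types:
\begin{align*}
\text{equatorial:}\quad&\chi_\alpha=\varphi(|\xi|)\,\psi(4\Lambda)\,\varphi(\xi_3/\ell),&&A_\alpha=\diag(1,1,\ell),&&c_\alpha=0;\\
\text{polar:}\quad&\chi_\alpha=\varphi(|\xi|)(1-\psi(4\Lambda))\mathbf 1_{\pm\xi_3>0}\,\varphi(|\xi_h|^2/\ell),&&A_\alpha=\diag(\ell^{\frac12},\ell^{\frac12},1),&&c_\alpha=\pm1.
\end{align*}
In both cases $\det A_\alpha=\ell$, and the amplitudes $\chi_\alpha\circ A_\alpha$ are bounded in $C_c^\infty$. Near their supports the phases $\ell^{-1}(\Lambda\circ A_\alpha-c_\alpha)$ are bounded in $C^\infty$ and have Hessian determinant of size $1$. Let $W_\alpha=\mathcal F^{-1}(e^{\pm it\Lambda}\chi_\alpha)$. Substitute $\xi=A_\alpha\eta$. Nondegenerate stationary phase \cite[Chapter VIII]{St}, together with integration by parts when $|A_\alpha x|\gg\jp{t\ell}$, gives
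\begin{equation}\label{eq:kernel}
|W_\alpha(t,x)|\lesssim\ell\,\jp{t\ell}^{-3/2}\big(1+|A_\alpha x|/\jp{t\ell}\big)^{-4}.
\end{equation}

Source terms will be measured by
\[
[g]=\|g\|_1^{2/3}\min\{\|g\|_1,\|g\|_*\}^{1/3}.
\]
With $\|g\|_1$ in place of $[g]$, the $L^p$ estimate below is due to \cite{FLX}, where the distribution function argument also appears. The norm $\|g\|_*$ plays the part of the $B$ norm of \cite{GPW}.

\begin{proposition}\label{prop:lin}
Let $K\ge0$, $E\in\mathcal E$, $2\le p\le\infty$, and $C_k=2^{k^-/2+3k^+}$. Then
\begin{equation}\label{eq:lin1}
\|\cU(t)P_kg\|_E\lesssim C_k\,d_E(t)\,[g],\qquad \|\cU(t)P_kg\|_p\lesssim C_k\,\gamma_p(t)\,[g].
\end{equation}
If $g$ is supported in a ball of radius $R>0$, then also
\begin{equation}\label{eq:lin2}
\|\cU(t)P_kg\|_E\lesssim C_k\,d_E(t)\,R\log(2+R)\,\|g\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Reductions.} Rescaling to $k=0$ replaces $g$, $R$, $K$ by $g(2^{-k}\cdot)$, $2^kR$, $4^kK$. If $k\ge0$, we discard the contraction $e^{t(4^k-1)\Delta_K}$, and the rescaling costs $O(2^{3k})$. If $k<0$, then $\Theta$ decreases by at most the factor $2^{k/2}$ and $\tau$ does not increase. The change of the norm on the left and of the rate then costs at most $2^{-2k}$ in total. Meanwhile $[g]$ gains $2^{8k/3}$ and $R\|g\|_2$ gains $2^{5k/2}$. So we may take $k=0$.

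At unit frequency $\PP_\mu$ has an integrable kernel. It therefore suffices to estimate
\[
G=e^{t\Delta_K}e^{\pm it\Lambda}P_0g=\sum_\alpha G_\alpha,\qquad G_\alpha=e^{t\Delta_K}W_\alpha*g .
\]
For $R\le1$, \eqref{eq:lin2} follows from \eqref{eq:lin1}, so we take $R\ge1$ there.

\emph{The $L^p$ bound.} Let $A=\|g\|_1$ and $\beta=\min\{A,\|g\|_*\}$, and normalize $[g]=1$. Then $\beta\le1$ and $A\beta\le1$. On $\{|\xi|\le2\}$, the $L^2$ norm of $\hat g$ over any plane or any vertical line is $O(\beta)$. With \eqref{eq:kernel} this gives
\[
\|G_\alpha\|_2\lesssim\ell^{1/2}\beta,\qquad \|G_\alpha\|_\infty\lesssim\min\{\ell\beta,\ \ell^{-1/2}t^{-3/2}A\}.
\]
Summing, $\|G\|_2\lesssim1$ and $\|G\|_\infty\lesssim\jp t^{-1}$. This settles the cases $t\le1$ and $p=\infty$.

Let $t\ge1$ and $\lambda>0$, and put $\ell_0=CA^2t^{-3}\lambda^{-2}$. The pieces with $\ell\ge\ell_0$ add up to at most $\lambda/2$. The others add up to a function of $L^2$ norm $O(\ell_0^{1/2}\beta)$. Hence $|\{|G|>\lambda\}|\lesssim t^{-3}\lambda^{-4}$, and
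\[
\|G\|_p^p\lesssim t^{-\frac32(p-2)}\|G\|_2^2+t^{-3}\int_{t^{-3/2}}^{C/t}\lambda^{p-5}\,d\lambda\lesssim\gamma_p(t)^p .
\]

\emph{Localized $g$ in $L^4$ and $L^\infty$.} If $g$ is supported in a ball of radius $R$, then $[g]\lesssim R^{4/3}\|g\|_2$. So
\[
\|G\|_4\lesssim\min\{1,\gamma_4R^{4/3}\}\|g\|_2\le\gamma_4^{3/4}R\|g\|_2\lesssim d_4R\|g\|_2 .
\]
One diagonal entry of $A_\alpha$ equals $1$. By \eqref{eq:kernel}, the $L^2$ norm of $W_\alpha$ on any ball of radius $R$ is therefore at most $C\ell\jp{t\ell}^{-3/2}R\min\{R,\jp{t\ell}\}^{1/2}$. Summing over $\ell$ gives $\|G\|_\infty\lesssim\jp t^{-1}R\log(2+R)\|g\|_2$.

\emph{The effect of viscosity.} Choose a unit vector $\omega$ with $\xi\cdot K\xi\ge\kappa(\omega\cdot\xi)^2$, and let $\beta'=\min\{A,\|g\|_{L^1_\omega L^2}\}$. Integrating $|\hat G|^2$ and $|\hat G|$ first over the planes orthogonal to $\omega$, we get
\begin{equation}\label{eq:heat}
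\Theta\|G\|_2+\Theta^2\|G\|_\infty\lesssim\beta' .
\end{equation}
Now $\beta'\le(A\beta')^{1/2}\le[g]$, and $(A\beta')^{1/2}\lesssim R\|g\|_2$ for localized $g$. Since $d_\infty\simeq\min\{\Theta^{-2},\jp t^{-1}\}$, all claims with $E\ne\sharp$ follow.

\emph{The norm $\sharp$.} It suffices to show $\|G\|_\sharp\lesssim d_\sharp(A\beta')^{1/2}$. By \eqref{eq:Bern} and \eqref{eq:heat}, $\|G\|_\sharp\lesssim\Theta^{-1}\beta'$. This is enough for $t\le\tau$, so let $t\ge\tau$.

For equatorial pieces, \eqref{eq:kernel} gives $\|W_\alpha\|_\sharp\lesssim\ell\jp{t\ell}^{-1/2}+\ell^{1/2}\jp{t\ell}^{-1}$, which sums to $O(t^{-1/2})$. For each polar piece it gives $\|W_\alpha\|_\sharp\lesssim t^{-1/2}$. Every plane meets the support of a polar $\chi_\alpha$ in a set of area $O(\ell^{1/2})$, so for these pieces also $\|G_\alpha\|_\sharp\lesssim\|G_\alpha\|_2\lesssim\ell^{1/4}\Theta^{-1}A$. Using \eqref{eq:rates},
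\[
\|G\|_\sharp\lesssim A\big(t^{-1/2}+t^{-1/4}\Theta^{-1/2}\big)\lesssim A\,\Theta^{-1}(t/\tau)^{-1/8}.
\]
The geometric mean of the two bounds for $\|G\|_\sharp$ is the desired estimate.
\end{proof}

\begin{corollary}\label{cor:data}
Under \eqref{eq:data} we have $\|Zu_0\|_{H^{12}}\lesssim\eps$ and
\[
\|P_k\cU(t)u_0\|_E\lesssim\eps\,2^{k^-/2-(N_0+7)k^+}d_E(t),\qquad E\in\mathcal E .
\]
If $\sigma>4/3$, the same holds with $(E,d_E)$ replaced by $(L^p,\gamma_p)$, $2\le p\le\infty$.
\end{corollary}

\begin{proof}
H\"older's inequality and the choice of $N$ give $\|\jp x^{\sigma'}P_ju_0\|_2\lesssim\eps2^{-(N_0+10)j}$ for $j\ge0$. This implies the first claim. Let $g=u_0$ if $k\le0$ and $g=\sum_{|j-k|\le1}P_ju_0$ if $k>0$. Split $g$ into pieces supported where $\jp x\simeq R$, with $R$ dyadic. To each piece apply \eqref{eq:lin2}, or apply \eqref{eq:lin1} with $[\,\cdot\,]\lesssim R^{4/3}\|\cdot\|_2$, and sum over $R$.
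\end{proof}

\subsection{A lower bound for the linear flow}

\begin{proposition}\label{prop:lower}
Let $\phi$ be as in Theorem \ref{thm:main}(c) and let $2\le p\le\infty$. For all $K\ge0$ and $t\ge0$,
\[
\|(\cU_K(t)-\cU_0(t))\phi\|_p\gtrsim_{\phi,p}\min\{1,\kappa t\}\,\gamma_p(t).
\]
\end{proposition}

\begin{proof}
We may assume $\kappa t>0$. Choose a basis $\xi^1,\xi^2,\xi^3$ of $\R^3$ with $\xi^1,\xi^2$ horizontal, $\xi^3$ vertical and $\hat\phi(\xi^j)\ne0$. Then $\sum_j\xi^j\cdot K\xi^j\simeq\kappa$. Hence there are small closed balls $B_j\not\ni0$ centered at $\xi^j$, independent of $K$, with two properties. On each $B_j$, some component $m$ of some $\PP_\mu\hat\phi$ does not vanish. For each $K$, we have $\xi\cdot K\xi\simeq\kappa$ on at least one $B_j$.

Take this $j$, and a fixed $\chi\in C_c^\infty(B_j)$ equal to $1$ near $\xi^j$. The multiplier
\[
\chi\,m^{-1}\min\{1,\kappa t\}\,(e^{-t\xi\cdot K\xi}-1)^{-1}
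\]
is bounded in $C_c^\infty$ uniformly in $t$ and $K$, so it is uniformly bounded on $L^p$. It therefore suffices to prove $\|W\|_p\gtrsim\gamma_p(t)$ for $W=\mathcal F^{-1}(e^{it\mu\Lambda}\chi)$. For bounded $t$ this follows from $\|W\|_2^2\le\|W\|_p\|W\|_{p'}$.

Let $t$ be large and let $\ell\in[1/t,\ell_1]$ be dyadic, where $\ell_1$ is a small constant. Define $W_\ell$ by applying to $W$ the multiplier $\varphi(\xi_3/\ell)$ if $j\le2$, and $\varphi(|\xi_h|^2/\ell)$ if $j=3$. Then $\|W_\ell\|_2^2\simeq\ell$. The proof of \eqref{eq:kernel} applies to $W_\ell$ and gives $\|W_\ell\|_{p'}\lesssim\ell(t\ell)^{-3/2}(t^3\ell^2)^{1/p'}$. So
\[
\|W\|_p\gtrsim\|W_\ell\|_p\ge\|W_\ell\|_2^2/\|W_\ell\|_{p'}\gtrsim t^{-\frac32+\frac3p}\,\ell^{\frac2p-\frac12}.
\]
Take $\ell\simeq\ell_1$ if $p<4$ and $\ell\simeq1/t$ if $p>4$. For $p=4$, interpolation between $L^2$ and $L^\infty$ gives $\sum_\ell\|W_\ell\|_4^4\lesssim\|W\|_4^4$, and there are $\simeq\log t$ values of $\ell$.
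\end{proof}

\subsection{Energy estimates}
Assume \eqref{eq:boot} and write $u=u^K$, $r=r^K$. By Corollary \ref{cor:data},
\begin{equation}\label{eq:u}
|u(t)|_{9,E}\lesssim\eps\,d_E(t),\qquad E\in\mathcal E .
\end{equation}

\begin{lemma}\label{lem:energy}
On $[0,T]$ we have
\[
\|u\|_{H^{N_0}}\lesssim\eps\,\Theta^{-1}\jp{t/\tau}^2,\qquad t\|K\nabla u\|_{H^6}\lesssim\eps\,\Theta,\qquad t\|\cD u\|_{H^6}\lesssim\eps^2 .
\]
\end{lemma}

\begin{proof}
Let $\bar u=\cU(t)u_0$. Then $\cD r=Q(r,r)+2Q(\bar u,r)+Q(\bar u,\bar u)$. By \eqref{eq:comm} and Corollary \ref{cor:data},
\[
\tfrac d{dt}\|r\|_{H^{N_0}}\lesssim\eps\,d_\infty\|r\|_{H^{N_0}}+\eps^2\Theta^{-3}.
\]
By \eqref{eq:rates}, $\int_0^t\Theta^{-3}\lesssim t\Theta^{-3}\le\Theta^{-1}\jp{t/\tau}$ and $\exp(C\eps\int_0^td_\infty)\lesssim\jp{t/\tau}^{C\eps}$. This gives the first bound.

The $H^6$ energy inequality on $[t/2,t]$ and \eqref{eq:u} give $\int_{t/2}^t\|K^{1/2}\nabla u\|_{H^6}^2\lesssim\eps^2\Theta(t)^{-2}$. Each directional derivative $y$ of $u$ solves $\cD y=2Q(u,y)$. So $\|y(t)\|_{H^6}\lesssim\|y(s)\|_{H^6}$ for $t/2\le s\le t$, by \eqref{eq:comm}. It follows that $t^{1/2}\|K^{1/2}\nabla u(t)\|_{H^6}\lesssim\eps\Theta^{-1}$. Multiplying by $(\kappa t)^{1/2}\le\Theta^2$ gives the second bound.

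The third follows from $\|Q(u,u)\|_{H^6}\lesssim\|u\|_\infty\|u\|_{H^7}$.
\end{proof}

\section{Structure of the bilinear terms}

\subsection{A class of symbols}
Let $\xi,\eta$ be the input frequencies, and put $\zeta=\xi+\eta$ and $\rho=|\xi|+|\eta|$. For a symbol $\fm$ with values in bilinear maps, define
\[
\widehat{T_\fm(f,g)}(\zeta)=(2\pi)^{-3}\int\fm(\xi,\eta)[\hat f(\xi),\hat g(\eta)]\,d\xi,\qquad \eta=\zeta-\xi .
\]
Consider the set of $(\xi,\eta)$ with $\xi,\eta,\zeta\ne0$, modulo positive dilations. We complete it to a compact manifold with boundary $\cM$ by adding three disjoint faces $\{\xi=0\}$, $\{\eta=0\}$ and $\{\zeta=0\}$. Near them we use the respective coordinates
\[
(\xi',\eta',|\xi|/|\eta|),\qquad(\xi',\eta',|\eta|/|\xi|),\qquad(\zeta',\eta',|\zeta|/|\eta|)\qquad\text{in }\mathbb S^2\times\mathbb S^2\times[0,\tfrac13).
\]
Let $\cS=C^\infty(\cM)$, viewed as a class of scalar or tensor symbols homogeneous of degree zero. It contains $\xi',\eta',\zeta',|\xi|/\rho$ and $|\eta|/\rho$, and it is invariant under exchanging $\xi$ and $\eta$.

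The class is also preserved by the components of $\rho^{-1}|\xi||\eta|(\nabla_\xi-\nabla_\eta)$. Indeed, $|\eta|\nabla_\eta$ and $|\xi|\nabla_\xi$ are smooth vector fields in the first two charts. In the third chart, $\nabla_\eta-\nabla_\xi$ is the gradient in $\eta$ at fixed $\zeta$.

\begin{lemma}\label{lem:bil}
Let $\fm\in\cS$ and let $s\ge0$ be an integer. Then
\begin{align}
\|T_\fm(g,V)\|_{H^s}&\lesssim\min\big\{\|g\|_{H^s}|V|_{s,L^\infty},\ \|g\|_{W^{s,4}}|V|_{s,L^4}\big\},\label{eq:bil1}\\
2^{sk^+}\|P_kT_\fm(g,V)\|_F&\lesssim\|g\|_{H^s}|V|_{s,E}\quad\text{for }(F,E)=(L^1,L^2),\ (L^{4/3},L^4),\ (*,\sharp).\label{eq:bil2}
\end{align}
\end{lemma}

\begin{proof}
$T_\fm$ obeys the Leibniz rule, so we may take $s=0$. Let $\chi=\psi(8|\zeta|/|\eta|)$. The symbol $(1-\chi)\fm$ is a smooth function of $(\xi',\eta',|\xi|/\rho)\in\mathbb S^2\times\mathbb S^2\times[0,1]$. So its derivatives $\partial_\xi^a\partial_\eta^b$ are $O(|\xi|^{-|a|}|\eta|^{-|b|})$. The symbol $\chi\fm$ satisfies the same bounds in the variables $(\zeta,\eta)$.

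Multiply both symbols by a smooth cutoff to $|\eta|\simeq2^j$, and apply Fourier inversion in $\eta$ at fixed $\xi$ and at fixed $\zeta$, respectively. With $V_{j,y}=(P_jV)(\cdot+2^{-j}y)$, we find that $T_\fm(g,P_jV)$ is, componentwise, a finite sum of terms
\[
\int_{\R^3}\Big[(\mathsf B_{j,y}g)\,V_{j,y}+\mathsf A_{j,y}(g\,V_{j,y})\Big]\jp y^{-4}\,dy .
\]
Here $\mathsf A_{j,y}$ and $\mathsf B_{j,y}$ are multipliers satisfying the Mikhlin bounds of every order, uniformly in $j$ and $y$. They are bounded on $L^2$ and $L^4$, and $P_k\mathsf A_{j,y}$ has a kernel bounded in $L^1$. Apply H\"older's inequality and sum over $j$.
\end{proof}

\subsection{Division by the phase and its gradient}
Fix signs $\mu,\mu_1,\mu_2$, and put $\lambda_1=\mu_1|\xi|$ and $\lambda_2=\mu_2|\eta|$. By \eqref{eq:Q}, $Q$ is the sum over the signs of $T_\fq$, where
\[
\fq=\tfrac12(\lambda_2-\lambda_1)\,\fn,\qquad \fn[h_1,h_2]=\PP_\mu(\zeta)\big(\PP_{\mu_1}(\xi)h_1\times\PP_{\mu_2}(\eta)h_2\big),\qquad \fn\in\cS .
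\]
The phase and its gradient in $\xi$ at fixed $\zeta$ are
\[
\Phi=\mu_1\Lambda(\xi)+\mu_2\Lambda(\eta)-\mu\Lambda(\zeta),\qquad \Psi=\mu_1\nabla\Lambda(\xi)-\mu_2\nabla\Lambda(\eta).
\]

\begin{proposition}\label{prop:null}
For each choice of signs there are $\fa,\fb_1,\fb_2,\fb_3\in\cS$ such that
\begin{equation}\label{eq:null}
\fq=\rho\,\Phi\,\fa+|\xi||\eta|\,\Psi\cdot\fb .
\end{equation}
\end{proposition}

\begin{proof}
Let $w_1=e_3-\Lambda(\xi)\xi'$ and $w_2=e_3-\Lambda(\eta)\eta'$. Then $|w_j|^2=w_j\cdot e_3$, and $w_j=0$ exactly when the corresponding frequency is vertical. We have
\[
\Psi=\frac{w_1}{\lambda_1}-\frac{w_2}{\lambda_2},\qquad \tilde\Psi:=\frac{|\xi||\eta|}\rho\Psi=\frac{|\eta|}\rho\mu_1w_1-\frac{|\xi|}\rho\mu_2w_2\in\cS .
\]
We must show that the entries of $\fq/\rho$ lie in the ideal of $C^\infty(\cM)$ generated by $\Phi$ and the components of $\tilde\Psi$. By a partition of unity it suffices to do so near each point of $\cM$. This is trivial unless $\Phi=0$ and $\tilde\Psi=0$ at the point, which we now assume.

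Expanding and using $|w_j|^2=w_j\cdot e_3$, we get
\[
\Psi\cdot\big(\lambda_1\lambda_2w_1+\lambda_1^2(w_2-e_3)\big)=(\lambda_2-\lambda_1)|w_1|^2 .
\]
Hence, wherever $w_1\ne0$,
\begin{equation}\label{eq:identity}
\frac\fq\rho=\frac1{2|w_1|^2}\,\tilde\Psi\cdot\Big(\mu_1\mu_2\,w_1\,\fn+(w_2-e_3)\,\frac{|\xi|}{|\eta|}\,\fn\Big).
\end{equation}

\emph{Case 1: the point lies on neither $\{\xi=0\}$ nor $\{\eta=0\}$.} If $w_1\ne0$, then \eqref{eq:identity} is the required formula. If $w_1=0$, then $w_2=0$, so $\xi$ and $\eta$ are vertical. If $\zeta$ were nonzero, it would be vertical too, and $\Phi$ would be an odd integer. So the point lies on $\{\zeta=0\}$, where
\[
\Phi=(\mu_1-\mu_2)\Lambda(\xi)-\mu\Lambda(\zeta').
\]
As $|\Lambda(\xi)|=1$, the equation $\Phi=0$ forces $\mu_1=\mu_2$ and $\zeta'_3=0$. Since $\nabla\Lambda$ is even, near the point we have
\[
\Psi=\mu_1|\zeta|\int_0^1\nabla^2\Lambda(\xi-s\zeta)\,\zeta'\,ds .
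\]
Now $\nabla^2\Lambda(\pm e_3)=\mp\diag(1,1,0)$ and $\zeta'$ is horizontal at the point. So $\tilde\Psi$ is $|\zeta|/|\eta|$ times a smooth nonvanishing vector, and $|\zeta|/|\eta|$ belongs to the ideal locally. Finally $(\lambda_2-\lambda_1)/\rho$ vanishes on the face because $\mu_1=\mu_2$. It is therefore a smooth multiple of $|\zeta|/|\eta|$.

\emph{Case 2: the point lies on $\{\eta=0\}$.} There $\tilde\Psi=-\mu_2w_2$, so $\eta'$ is vertical. Also $\zeta'=\xi'$, so $\Phi=(\mu_1-\mu)\Lambda(\xi)\pm1$. This forces $\mu=-\mu_1$ and $|\Lambda(\xi)|=\frac12$. In particular $w_1\ne0$.

For $\mu=-\mu_1$ the symbol $\fn$ vanishes on the whole face. Indeed, if $h$ spans the range of $\PP_{\mu_1}(\xi)$, then $\bar h$ spans that of $\PP_{-\mu_1}(\xi)$, and the Hermitian product of $h\times h_2$ with $\bar h$ is $(h\times h_2)\cdot h=0$. Hence $(|\xi|/|\eta|)\,\fn$ is smooth up to the face, and \eqref{eq:identity} applies.

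\emph{Case 3: the point lies on $\{\xi=0\}$.} Exchange the two inputs and use Case 2.
\end{proof}

\subsection{The normal form}
Given a scalar symbol $\theta\in\cS$ for each choice of signs, let $Q_\theta$ be the sum over the signs of $T_{\theta\fq}$. Thus $Q=Q_1$. The bracket in \eqref{eq:Gamma} is $Q_\theta(u,u)$ with $\theta=i\,b_Z\cdot(\mu_1\xi'+\mu_2\eta'-\mu\zeta')$.

\begin{corollary}\label{cor:nf}
Let $v$ be the solution $u$ or one of its directional derivatives. Then
\begin{equation}\label{eq:nf}
t\,Q_\theta(v,v)=t\,\cD\cN+\cR .
\end{equation}
Here $\cN$ is divergence-free and is a finite sum of terms $T_\fm(v,|\nabla|v)$. The remainder $\cR$ is a finite sum of terms $T_\fm(g,V)$ with
\begin{equation}\label{eq:list}
g\in\{v,\ Jv,\ t|\nabla|K\nabla v,\ t\cD v,\ t|\nabla|\cD v\},\qquad V\in\{v,\ |\nabla|v\}.
\end{equation}
All the symbols $\fm$ lie in $\cS$ and are independent of $t$ and $K$.
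\end{corollary}

\begin{proof}
Insert \eqref{eq:null}. We may compose $\fa$ and $\fb$ with the three projections that occur in $\fq$.

For the first term, let $\fm=-i\rho\theta\fa$ and let $\cN$ be the sum over the signs of $T_\fm(v,v)$. Since $\zeta\cdot K\zeta-\xi\cdot K\xi-\eta\cdot K\eta=2\xi\cdot K\eta$,
\[
\cD T_\fm(v,v)=T_{\rho\Phi\theta\fa}(v,v)+T_{2(\xi\cdot K\eta)\fm}(v,v)+T_\fm(\cD v,v)+T_\fm(v,\cD v).
\]
Write $\rho=|\xi|+|\eta|$ and $\rho\,\xi\cdot K\eta=(|\xi|K\xi)\cdot\eta'|\eta|+|\xi|\xi'\cdot(|\eta|K\eta)$. After exchanging the inputs where necessary, $\cN$ has the stated form, and $t$ times the last three terms have the form required of $\cR$.

For the second term, write $\widehat{\PP_{\mu_j}v}=e^{it\mu_j\Lambda}\hat f_{\mu_j}$. The oscillating factor $\mathsf e=e^{it(\mu_1\Lambda(\xi)+\mu_2\Lambda(\eta))}$ satisfies $t\Psi\mathsf e=-i(\nabla_\xi-\nabla_\eta)\mathsf e$. Integrate by parts in $\xi$ at fixed $\zeta\ne0$. The points $\xi=0$ and $\eta=0$ contribute nothing, because the factor $|\xi||\eta|$ compensates the derivative of a cutoff removing small balls around them. If the derivative falls on a profile, we obtain a term $T_\fm(Jv,|\nabla|v)$. If it falls on $|\xi||\eta|\theta\fb$, we obtain a symbol in $\rho\,\cS$, hence terms $T_\fm(v,|\nabla|v)$.
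\end{proof}

\section{Vector field and decay bounds}

In this section we prove Theorem \ref{thm:boot}. Let $(v,s)$ be $(u,5)$, or $(\omega\cdot\nabla u,4)$ with $|\omega|=1$. In both cases $\|Jv\|_{H^s}\lesssim\|Ju\|_{H^5}+\|u\|_{H^5}$. By \eqref{eq:u} and Lemma \ref{lem:energy}, the functions in \eqref{eq:list} satisfy
\begin{equation}\label{eq:gV}
\|g\|_{H^s}\lesssim\|Ju\|_{H^5}+\eps\Theta,\qquad |V|_{7,E}\lesssim\eps\,d_E\quad(E\in\mathcal E).
\end{equation}
The two bounds in \eqref{eq:bil1} then give
\begin{equation}\label{eq:NR}
\|\cR\|_{H^s}+\|\cN\|_{H^s}\lesssim\eps\,d_\infty\big(\|Ju\|_{H^5}+\eps\Theta\big),\qquad \|\cN\|_{H^6}\lesssim\eps^2\jp t^{-10/9}.
\end{equation}

\begin{proposition}\label{prop:J}
On $[0,T]$ we have $\|Ju\|_{H^5}\lesssim\eps\,\Theta\,\jp{t/\tau}^{C\eps}$.
\end{proposition}

\begin{proof}
Apply Corollary \ref{cor:nf} to the bracket in \eqref{eq:Gamma}, and put $y_Z=\Gamma_Zu-t\cN$. Then
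\[
\cD y_Z=2Q(u,y_Z)+2Q(u,t\cN)+\cR-\cN-2(B^T\nabla)\cdot K\nabla u .
\]
Let $\mathcal Y^2=\sum_Z\|y_Z\|_{H^5}^2$, so that $\mathcal Y(0)\lesssim\eps$. By \eqref{eq:J} and \eqref{eq:NR},
\[
\|Ju\|_{H^5}\lesssim\mathcal Y+\eps,\qquad \|Q(u,t\cN)\|_{H^5}\lesssim\eps^3d_\infty .
\]
After an integration by parts, the $H^5$ product of the last term of the equation with $y_Z$ is at most $C\kappa^{1/2}\|u\|_{H^6}\|K^{1/2}\nabla y_Z\|_{H^5}$. The dissipation absorbs it up to $C\kappa\|u\|_{H^6}^2$. With \eqref{eq:comm}, \eqref{eq:u} and \eqref{eq:NR} we obtain
\[
\tfrac d{dt}\mathcal Y^2\lesssim\eps\,d_\infty\,(\mathcal Y^2+\eps^2\Theta^2)+\eps^2\kappa\,\Theta^{-2}.
\]
The function $\Theta$ is nondecreasing and $\int_0^t\kappa\Theta^{-2}\le2\Theta(t)^2$. Gronwall's inequality and \eqref{eq:rates} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Let $(E,d)$ be $(E,d_E)$ with $E\in\mathcal E$, or $(L^p,\gamma_p)$ with $2\le p<\infty$. The case $p=\infty$ is covered by $d_\infty\le\gamma_\infty$. We must prove
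\begin{equation}\label{eq:goal}
\|P_kr(t)\|_E\lesssim\eps^2\,2^{k^-/20-10k^+}d(t).
\end{equation}
By \eqref{eq:rates}, each of these rates satisfies
\[
d(s)\simeq d(t)\ \text{ for }s\in[t/2,t],\qquad \int_0^td\lesssim t\,d(t)\,(1+\log\jp{t/\tau}),\qquad d(t)\gtrsim1/t\ \text{ for }t\ge\tau .
\]
Let $h(s)=s^{-1}\min\{s/\tau,\tau/s\}^{1/100}$, so that $\int_0^\infty h\lesssim1$. Splitting the integral at $t/2$ gives
\begin{equation}\label{eq:conv}
\int_0^td(t-s)\,h(s)\,ds\lesssim d(t).
\end{equation}

We use \eqref{eq:nf}, with $\theta=1$ and $v=u$, only after the time $t_k=\tau2^{1300k^+}$. Let $\vartheta(t)=1-\psi(t/t_k)$. Duhamel's formula gives
\[
r(t)=\vartheta(t)\cN(t)+\int_0^t\cU(t-s)(F_1+F_2)(s)\,ds,
\]
where
\[
F_1=(1-\vartheta)Q(u,u)-\vartheta'\cN,\qquad F_2=s^{-1}\vartheta\,\cR .
\]

\emph{The term $F_1$.} It is supported in $s\le2t_k$. By \eqref{eq:rates}, $\Theta(s)^{-2}\lesssim h(s)\jp{s/\tau}^2$. The Leibniz rule, \eqref{eq:bil2} and Lemma \ref{lem:energy} give
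\[
[P_kF_1]\le\|P_kF_1\|_1\lesssim2^{-(N_0-2)k^+}\|u\|_{H^{N_0}}^2\lesssim\eps^22^{-(N_0-2)k^+}\jp{s/\tau}^6h(s)\lesssim\eps^22^{-13k^+}h(s).
\]
The last step uses $N_0-2\ge6\cdot1300+13$.

\emph{The term $F_2$.} It is supported in $s\ge t_k$. We combine \eqref{eq:bil2}, \eqref{eq:gV} and Proposition \ref{prop:J}. The factor $\Theta$ from $g$ cancels the factor $\Theta^{-1}$ from $V$, leaving
\[
\|P_k\cR\|_1\lesssim\eps^2\jp{s/\tau}^{C\eps},\qquad \|P_k\cR\|_*\lesssim\eps^2\jp{s/\tau}^{-1/16+C\eps}.
\]
For small $\eps$ this yields $[P_k\cR]\lesssim\eps^2(s/\tau)^{-1/50}$. Since $(s/\tau)^{-1/100}\le2^{-13k^+}$, we get $[P_kF_2]\lesssim\eps^22^{-13k^+}h(s)$.

Write $P_k=\sum_{|j-k|\le1}P_jP_k$ and apply \eqref{eq:lin1} and \eqref{eq:conv}. The contributions of $F_1$ and $F_2$ are $O(\eps^2C_k2^{-13k^+}d(t))$, which is acceptable in \eqref{eq:goal}.

\emph{The boundary term.} Here $t\ge t_k$. By \eqref{eq:bil2}, $\|P_k\cN\|_1\lesssim\eps^2$. Bernstein's inequality and \eqref{eq:NR} give
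\[
\|P_k\cN\|_2\lesssim\eps^2\min\{2^{3k/2},t^{-10/9}\}\lesssim\eps^22^{k^-/20}t^{-29/27}\lesssim\eps^22^{k^-/20-13k^+}t^{-1}.
\]
By \eqref{eq:Bern} and $t^{-1}\lesssim d(t)$, this term also satisfies \eqref{eq:goal}.
\end{proof}

\section{Dependence on the viscosity}

All the estimates of Section 6 now hold for all $t\ge0$. From here on the viscosity matrices lie between $0$ and $I$. Thus $\tau=1$, $d_\infty\simeq\jp t^{-1}$ and $\Theta\le\jp t^{1/4}$.

Let $K_1\ne K_2$ and put $H=(K_2-K_1)/|K_2-K_1|$. Consider the solutions $u$ with viscosity $K=K_1+\lambda H$, for $0\le\lambda\le|K_2-K_1|$, and with the same datum $u_0$. By Section 2.1 they are Lipschitz and differentiable in $\lambda$, and $\cD\,\partial_\lambda u=2Q(u,\partial_\lambda u)+\Delta_Hu$. We remove the leading part of the derivative by setting
\[
z=\partial_\lambda u-t\Delta_Hu .
\]
Let $\omega_j$ be orthonormal eigenvectors of $H$ with eigenvalues $H_j\in[-1,1]$, and let $v_j=\omega_j\cdot\nabla u$. The Leibniz rule gives
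\begin{equation}\label{eq:z}
\cD z=2Q(u,z)-2t\sum_{j=1}^3H_j\,Q(v_j,v_j),\qquad z(0)=0 .
\end{equation}

\begin{proposition}\label{prop:z}
For all $t\ge0$,
\[
\|z(t)\|_{H^4}\lesssim\eps^2\,\Theta\,\jp t^{C\eps}\log\jp t,\qquad \|z(t)\|_\infty\lesssim\eps^2\min\{1,t\}.
\]
\end{proposition}

\begin{proof}
Apply Corollary \ref{cor:nf} to each $v_j$, and write the source in \eqref{eq:z} as $t\cD\cN+\cR$. Then $y=z-t\cN$ solves
\[
\cD y=G:=2Q(u,z)+\cR-\cN,\qquad y(0)=0 .
\]
Write $Q(u,z)=Q(u,y)+Q(u,t\cN)$. By \eqref{eq:comm}, \eqref{eq:NR} and Proposition \ref{prop:J},
\[
\tfrac d{dt}\|y\|_{H^4}\lesssim\eps\jp t^{-1}\|y\|_{H^4}+\eps^2\Theta\jp t^{-1+C\eps}.
\]
Gronwall's inequality and $\|t\cN\|_{H^6}\lesssim\eps^2t\jp t^{-10/9}$ give the first bound.

For the second, we estimate $Q(u,z)$ by means of $\|u\otimes z\|_{W^{4,4/3}}\lesssim\|u\|_{W^{4,4}}\|z\|_{H^4}$. We estimate $\cR-\cN$ by \eqref{eq:bil2}, \eqref{eq:gV} and Proposition \ref{prop:J}. For small $\eps$,
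\[
\|P_kG(s)\|_{4/3}\lesssim\eps^22^{-3k^+}\jp s^{\frac14-\frac59+C\eps}\log(e+s)\lesssim\eps^22^{-3k^+}\jp s^{-3/10}.
\]
By \eqref{eq:lin1} and scaling, the kernel of $\cU(t)P_k$ has $L^4$ norm $O(2^{9k/4}\gamma_4(t))$, and $\gamma_4(t)\lesssim\jp t^{-7/10}$. Therefore
\[
\|y(t)\|_\infty\lesssim\eps^2\sum_k2^{9k/4-3k^+}\int_0^t\jp{t-s}^{-7/10}\jp s^{-3/10}\,ds\lesssim\eps^2\min\{1,t\}.
\]
The term $t\cN$ obeys the same bound by Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}(ii)]
If $|K_1-K_2|t\ge1$, apply \eqref{eq:concl} to each solution. Otherwise, Proposition \ref{prop:z} gives $\|z\|_2\lesssim\eps^2t\jp t^{-1/2}$ and $\|z\|_\infty\lesssim\eps^2t\jp t^{-1}$. Hence
\[
\|z(t)\|_p\lesssim\eps^2t\jp t^{-1+1/p}\le\eps^2t\,\gamma_p(t).
\]
Since $\partial_\lambda\cU_K(t)=t\Delta_H\cU_K(t)$, we have $\partial_\lambda r=t\Delta_Hr+z$. By \eqref{eq:concl}, $\|\partial_\lambda r(t)\|_p\lesssim\eps^2t\gamma_p(t)$. Integrate in $\lambda$.
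\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Let $K\ne0$. Take $K_1=0$ and $K_2=K$, so that $H=K/\kappa\ge0$, and let $z_\lambda$ be the function $z$ at the parameter $\lambda$. Differentiating $e^{(\kappa-\lambda)t\Delta_H}u^{\lambda H}(t)$ in $\lambda$ gives
\[
e(t):=u^K(t)-e^{t\Delta_K}u^0(t)=\int_0^\kappa e^{(\kappa-\lambda)t\Delta_H}z_\lambda(t)\,d\lambda .
\]
For $t\le T:=1/\kappa$ we have $\Theta\lesssim1$ along the whole segment. So Proposition \ref{prop:z} gives
\[
\|e(t)\|_2\lesssim\eps^2\kappa\jp T^{C\eps}\log\jp T\lesssim\eps\kappa^{1-C\eps}.
\]

Now let $t\ge T$ and $K'\in\{0,K\}$. Use \eqref{eq:nf} on $[T,t]$ with $\theta=1$ and $v=u^{K'}$. By \eqref{eq:NR} and Proposition \ref{prop:J},
\[
\|u^{K'}(t)-\cU_{K'}(t-T)u^{K'}(T)\|_2\lesssim\eps^2T^{-10/9}+\eps^2\int_T^\infty(\kappa s)^{1/4}s^{-2+C\eps}\,ds\lesssim\eps^2\kappa^{1-C\eps}.
\]
Since $e^{t\Delta_K}\cU_0(t-T)=\cU_K(t-T)e^{T\Delta_K}$, it follows that $\|e(t)\|_2\le\|e(T)\|_2+C\eps^2\kappa^{1-C\eps}$. This completes the proof.
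\end{proof}

\end{document}
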